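\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title[Negative moments of $\zeta'(\rho)$ by the maximum principle]{Negative discrete moments of $\zeta'(\rho)$ \\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the conditional upper bounds of Bui, Florea, and Milinovich for negative moments of $\zeta'(\rho)$ over well-separated zeros of the Riemann zeta-function. It consists of one application of the maximum principle and one moment of a Dirichlet polynomial, and uses no explicit formula or extremal functions. Under the conjecture on the size of $S(t)$ assumed in their second theorem, we obtain the bound $T^{1+\delta}$ for every negative moment over their larger family of zeros.
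\end{abstract}

\maketitle

\section{Introduction}
Write $\rho=\beta+i\gamma$ for the nontrivial zeros of the Riemann zeta-function $\zeta(s)$. This note concerns the negative discrete moments
\[
J_{-k}(T)=\sum_{T<\gamma\le 2T}|\zeta'(\rho)|^{-2k},\qquad k>0,
\]
which measure how often $\zeta'(\rho)$ is small.

\smallskip

According to a conjecture of Gonek \cite{gonek} and of Hejhal \cite{hejhal}, the order of magnitude of $J_{-k}(T)$ is $T(\log T)^{(k-1)^2}$. The random matrix model of Hughes, Keating, and O'Connell \cite{HKO} supports this for $k<3/2$. On the Riemann Hypothesis (RH) and the simplicity of the zeros, lower bounds of this order are due to Heap, Li, and J.~Zhao \cite{HLZ} for rational $k$, and to Gao and L.~Zhao \cite{GZ} in general.

\smallskip

Upper bounds are harder, since a single pair of very close zeros could dominate the sum. Bui, Florea, and Milinovich \cite{BFM} obtained the first ones by keeping only the zeros that are separated from their neighbors. Our purpose is to give a simpler proof of their results.

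\subsection{Main results}
We list the ordinates of the zeros with multiplicity and, for $\Delta>0$, put
\[
\mathcal F(\Delta)=\big\{\gamma\in(T,2T] : |\gamma-\gamma'|\ge\Delta \text{ for every other entry $\gamma'$ of the list}\big\}.
\]
The zeros in this family are therefore simple, but the others need not be. Fix any $c>0$ and let $\mathcal F=\mathcal F(c/\log T)$. The following is \cite[Theorem 1.1]{BFM}.

\begin{thm}\label{mainthm}
Assume RH. For fixed $k,\delta>0$, we have
\begin{equation}\label{bound}
\sum_{\gamma\in\mathcal F}|\zeta'(\rho)|^{-2k}\ll
\begin{cases}
T^{1+\delta}, & \text{if } k\le 1/2,\\
T^{k+\frac12+\delta}, & \text{if } k>1/2.
\end{cases}
\end{equation}
\end{thm}

As usual, let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$. A conjecture of Farmer, Gonek, and Hughes \cite{FGH} implies that
\begin{equation}\label{conj}
S(t)\ll\sqrt{\log t\log\log t}.
\end{equation}
Given a function $f(T)$ tending to infinity, let
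\[
\mathcal F^{\mathrm{enl}}=\mathcal F\bigg(c\exp\Big(-\frac{\sqrt{\log T}}{f(T)\sqrt{\log\log T}}\Big)\bigg).
\]
Theorem 1.2 of \cite{BFM} extends \eqref{bound} to $\mathcal F^{\mathrm{enl}}$ under RH and \eqref{conj}. These hypotheses in fact give a pointwise bound, and with it a stronger estimate when $k>1/2$.

\begin{thm}\label{enlthm}
Assume RH and \eqref{conj}. Then $|\zeta'(\rho)|^{-1}\le T^{o(1)}$ uniformly for $\gamma\in\mathcal F^{\mathrm{enl}}$. In particular, for fixed $k,\delta>0$, we have
\[
\sum_{\gamma\in\mathcal F^{\mathrm{enl}}}|\zeta'(\rho)|^{-2k}\ll T^{1+\delta}.
\]
\end{thm}

{\sc Remark.} In \cite{BFM} the two cases of \eqref{bound} are divided at $2k(1+\varepsilon)=1$. This makes a difference only when $1/(2+2\varepsilon)<k<1/2$, and there $\varepsilon$ has to be read as small in terms of $\delta$, as in the relabeling that ends the proof in \cite{BFM}. (Since $|\zeta'(\rho)|\le T^{o(1)}$ on RH, no exponent below $1$ is possible when $|\mathcal F|\gg T$.) For $\varepsilon\le\delta$ we have $k+\frac12+\delta>1+\frac\delta2$ in this range, so Theorem \ref{mainthm} covers it as well.

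\subsection{Overview of the paper}
The proof in \cite{BFM} starts from a lower bound for $\log|\zeta(s)|$ that Bui and Florea \cite{BF} derived from the explicit formula and the extremal functions of Carneiro and Chandee \cite{CC}. It then applies Harper's method over many ranges of primes, using a discrete mean-value theorem built on the Landau--Gonek formula.

\smallskip

We follow instead the plan of Maier and Montgomery \cite{MM} and Soundararajan \cite{sound}: a very small value of the zeta-function forces a short sum over primes to be large, and a high moment shows that this is rare. Soundararajan's paper is the closest earlier work. Indeed, Theorem \ref{mainthm} can be deduced from \cite[Propositions 4 and 5]{sound} and \cite[Lemma 2.1]{BFM}. Those propositions rest on Beurling--Selberg functions, the Guinand--Weil formula, a second explicit formula for $\log\zeta(s)$, and the bound of Goldston and Gonek \cite{GG} for zeros in short intervals. Bui, Florea, and Heycock \cite[Section 7]{BFH} have recently proved finer estimates for the frequency of small values of $\zeta(s)$, again starting from the inequality in \cite{BF}.

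\smallskip

The simplification here is that all of this machinery is replaced by the maximum principle (Proposition \ref{maxprop}). On RH the real part of $\zeta'/\zeta$ is at least $-\frac12\log T-O(1)$ to the right of the critical line. If the initial segment of its Dirichlet series is small, the tail obeys nearly the same lower bound, and a M\"obius transformation sends the tail into the unit disc. The tail also decays rapidly far to the right, and the maximum principle carries this decay back to the critical line. This is modeled on Littlewood's use of the Borel--Carath\'eodory and three circles theorems for $\log\zeta(s)$; see \cite[Theorem 14.2]{titchmarsh}. Bounds for $\Re\,\zeta'/\zeta$ with the same main term are known from the explicit formula \cite[Lemma 5]{CM}, but we have not seen them derived in this way.

\smallskip

In Section \ref{first} we bound $1/|\zeta'(\rho)|$ in terms of $\zeta'/\zeta$ and state two propositions. Section \ref{mean} contains the moment estimate, Section \ref{props} the proofs of the propositions, and Section \ref{proofs} the proofs of the theorems. The only results quoted in the proof of Theorem \ref{mainthm} are the classical formulas \eqref{hadamard} and \eqref{mvt}.

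\section{First steps}\label{first}
From now on we assume RH, take $T$ large, and write $L=\log T$. Hadamard's factorization and Stirling's formula give
\begin{equation}\label{hadamard}
\Re\frac{\zeta'}{\zeta}(\tfrac12+\alpha+it)=\sum_{\gamma'}\frac{\alpha}{\alpha^2+(t-\gamma')^2}-\frac L2+O(1)
\end{equation}
uniformly for $0<\alpha\le1$ and $T/2\le t\le3T$; see \cite[(2.12.7)]{titchmarsh}. For $\alpha\ge1$ the left-hand side is $O(1)$. Hence, for the same $t$ and all $\alpha>0$,
\begin{equation}\label{positive}
\Re\frac{\zeta'}{\zeta}(\tfrac12+\alpha+it)\ge-\frac L2-O(1).
\end{equation}
The case $\alpha=1$ of \eqref{hadamard} also gives the familiar fact that a unit interval in $[T/2,3T]$ contains $O(L)$ ordinates.

\smallskip

The separation of the zeros is used only in the next lemma. It is a variant of the comparison of $\zeta'(\rho)$ with $\zeta(\rho+\alpha)$ made by Kirila \cite{kirila} and in \cite[Lemma 2.1]{BFM}.

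\begin{lem}\label{gap}
Let $0<\Delta\le1$ and $\gamma\in\mathcal F(\Delta)$, and put $R(\alpha)=\Re\frac{\zeta'}{\zeta}(\rho+\alpha)$. Then
\[
\log\frac1{|\zeta'(\rho)|}\le\Delta R(\Delta)+\int_\Delta^1R(\alpha)\,d\alpha+O(1).
\]
\end{lem}

\begin{proof}
The function $\log|\zeta(\rho+\alpha)/\alpha|$ tends to $\log|\zeta'(\rho)|$ as $\alpha\to0^+$ and is $O(1)$ at $\alpha=1$. Integrating its derivative, we get
\[
\log\frac1{|\zeta'(\rho)|}=\int_0^1\Big(R(\alpha)-\frac1\alpha\Big)\,d\alpha+O(1).
\]
In \eqref{hadamard} with $t=\gamma$, the term $\gamma'=\gamma$ equals $1/\alpha$, and every other term increases with $\alpha$ on $(0,\Delta]$. So $R(\alpha)-1/\alpha\le R(\Delta)+O(1)$ on this interval. On $[\Delta,1]$ we simply drop $-1/\alpha$.
\end{proof}

Now fix $v>0$ and set
\[
x=L^{1/v},\qquad D(s)=\sum_{n\le x}\frac{\Lambda(n)}{n^s},\qquad A=(\log x)^{1/3}.
\]
Let $\mathcal R$ be the rectangle $0<\Re z\le A$, $|\Im z|\le L$. We call an ordinate $\gamma\in(T,2T]$ \emph{$v$-exceptional} if
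\[
|D(\rho+z)|>\frac{L}{\log L}\quad\text{for some } z\in\mathcal R.
\]
The following two propositions are proved in Section \ref{props}. The terms $o(1)$ may depend on $v$, but are uniform in $\gamma$ and $\alpha$.

\begin{prop}\label{maxprop}
If $\gamma\in(T,2T]$ is not $v$-exceptional, then for $0<\alpha\le1$ we have
\[
\Big|\frac{\zeta'}{\zeta}(\rho+\alpha)\Big|\le\Big(\frac{v+o(1)}{\alpha}+1\Big)\frac{L}{\log L}.
\]
\end{prop}

\begin{prop}\label{countprop}
There are at most $T^{1-v+o(1)}$ ordinates that are $v$-exceptional. If $v>1/2$ and $T$ is large, there are none.
\end{prop}

\section{A mean-value estimate}\label{mean}
The mean-value theorem for Dirichlet polynomials \cite[Corollary 3]{MV} gives, for any complex numbers $b_n$,
\begin{equation}\label{mvt}
\int_0^{3T}\Big|\sum_{n\le T}b_nn^{-it}\Big|^2dt\ll T\sum_{n\le T}|b_n|^2.
\end{equation}

\begin{lem}\label{moment}
Let $m$ be a positive integer with $x^m\le T$, and let $\sigma\ge\frac12-\frac1L$. Then, with an absolute implied constant,
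\[
\int_0^{3T}|D(\sigma+it)|^{2m}\,dt\ll TL^m(\log x)^{2m}.
\]
\end{lem}

\begin{proof}
Write $D(s)^m=\sum_{n\le T}a_nn^{-s}$. Then $0\le a_n\le\big(\sum_{d\mid n}\Lambda(d)\big)^m=(\log n)^m\le L^m$, so
\[
\sum_{n\le T}\frac{a_n^2}{n^{2\sigma}}\le e^2L^m\sum_{n\le T}\frac{a_n}{n}=e^2L^mD(1)^m\le e^2L^m(\log x)^{2m}.
\]
Now apply \eqref{mvt}.
\end{proof}

\section{Proofs of Propositions \ref{maxprop} and \ref{countprop}}\label{props}

\begin{proof}[Proof of Proposition \ref{maxprop}]
Put
\[
G(z)=\frac{\zeta'}{\zeta}(\rho+z)+D(\rho+z),\qquad M=\frac L2+\frac{2L}{\log L}.
\]
By RH, $G$ is holomorphic on $\mathcal R$. Since $\gamma$ is not $v$-exceptional, \eqref{positive} shows that $\Re G\ge-M$ there. It follows that $|G+2M|\ge\max(|G|,M)$, so the function
\[
w=\frac{G}{G+2M}
\]
is holomorphic on $\mathcal R$ and satisfies $|w|\le1$. On the side $\Re z=A$, the Dirichlet series of $\zeta'/\zeta$ gives, for large $T$,
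\begin{equation}\label{right}
|w(z)|\le\frac1M\sum_{n>x}\frac{\Lambda(n)}{n^{1/2+A}}\le\frac{x^{1-A}}{M}\sum_{n\ge1}\frac{\Lambda(n)}{n^{3/2}}\le x^{1-A}.
\end{equation}

Let $\lambda=A^3-2A^2$ and $g(z)=w(z)\exp(\lambda z+z^3)$. For $z=u+iy\in\mathcal R$ we have
\[
|g(z)|=|w(z)|\exp\big(u(\lambda+u^2-3y^2)\big).
\]
When $u=A$, the exponential is at most $\exp(A^4-A^3)=x^{A-1}$, so $|g|\le1$ by \eqref{right}. When $|y|=L$, the exponential is at most $1$, because $\lambda+u^2\le\log x\le3L^2$. As $u\to0^+$, it tends to $1$ uniformly in $y$. The maximum principle therefore gives $|g|\le1$ throughout $\mathcal R$.

In particular $|w(\alpha)|\le e^{-\lambda\alpha}$ for $0<\alpha\le1$, and so
\[
|G(\alpha)|=\frac{2M|w(\alpha)|}{|1-w(\alpha)|}\le\frac{2M}{e^{\lambda\alpha}-1}\le\frac{2M}{\lambda\alpha}.
\]
The proposition follows, since $2M\sim L$, $\lambda\sim\log x=(\log L)/v$, and $|D(\rho+\alpha)|\le L/\log L$.
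\end{proof}

\begin{proof}[Proof of Proposition \ref{countprop}]
For $\Re s\ge\frac12$ we have $|D(s)|\le2\sqrt x\log x$. This is $o(L/\log L)$ if $v>1/2$, which proves the second assertion.

For the first, let $E$ be the number of $v$-exceptional ordinates and take $m=\lfloor L/\log x\rfloor$. For each such $\gamma$, choose a point of $\rho+\mathcal R$ at which $|D|>L/\log L$, and draw the disc of radius $1/L$ about it. The average of $|D|^{2m}$ over this disc is at least its value at the center. No point lies in more than $O(L^2)$ of the discs, since an interval of length $2L+2$ contains $O(L^2)$ of our ordinates. Hence, by Lemma \ref{moment},
\[
E\Big(\frac{L}{\log L}\Big)^{2m}\ll L^4\int_{\frac12-\frac1L}^{A+1}\int_0^{3T}|D(\sigma+it)|^{2m}\,dt\,d\sigma\ll ATL^{m+4}(\log x)^{2m}.
\]
As $m=vL/\log L+O(1)$, we have $L^m=T^{v+o(1)}$ and $(\log L\log x)^{2m}=T^{o(1)}$. Thus $E\le T^{1-v+o(1)}$.
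\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{enlthm}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $\gamma\in\mathcal F$ is not $v$-exceptional, then Lemma \ref{gap} with $\Delta=c/L$ and Proposition \ref{maxprop} give
\begin{equation}\label{small}
\log\frac1{|\zeta'(\rho)|}\le\big(v+o(1)\big)\frac{L}{\log L}\log\frac1\Delta+O\Big(\frac L{\log L}\Big)=\big(v+o(1)\big)L.
\end{equation}
Fix a positive integer $J$ and put $\eta=1/(2J)$. For $0\le j\le J$, let $\mathcal F_j$ consist of those $\gamma\in\mathcal F$ for which $j$ is the least nonnegative integer such that $\gamma$ is not $(j+1)\eta$-exceptional. Since $(J+1)\eta>1/2$, these sets cover $\mathcal F$ by Proposition \ref{countprop}. For $j\ge1$ the members of $\mathcal F_j$ are $j\eta$-exceptional, so $|\mathcal F_j|\le T^{1-j\eta+o(1)}$. This bound holds for $j=0$ too, as $|\mathcal F|\ll TL$. Using \eqref{small} and $0\le j\eta\le1/2$, we obtain
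\[
\sum_{\gamma\in\mathcal F}|\zeta'(\rho)|^{-2k}\le\sum_{j=0}^JT^{1-j\eta+2k(j+1)\eta+o(1)}\le T^{\max(1,\,k+\frac12)+2k\eta+o(1)}.
\]
Choosing $J$ so that $2k\eta<\delta$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{enlthm}]
Let $h=\sqrt{L\log L}$, and let $\Delta$ be the smaller of $1/L$ and the gap in the definition of $\mathcal F^{\mathrm{enl}}$. Then $\mathcal F^{\mathrm{enl}}\subseteq\mathcal F(\Delta)$ and
\[
h\log(1/\Delta)\ll L/f(T)+h\log L=o(L).
\]
Let $\gamma\in\mathcal F^{\mathrm{enl}}$ and $0<\alpha\le1$. By the Riemann--von Mangoldt formula, the number of ordinates in $(0,t]$ is $\frac t{2\pi}\log\frac t{2\pi e}+S(t)+O(1)$ when $t\ge2$ is not itself an ordinate. So by \eqref{conj}, each subinterval of $[\gamma-2,\gamma+2]$ of length $\alpha$ contains $O(\alpha L+h)$ ordinates. In \eqref{hadamard} with $t=\gamma$, the terms with $|\gamma-\gamma'|>1$ contribute $O(L)$, by comparison with the case $\alpha=1$. Therefore
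\[
R(\alpha)\ll L+\sum_{0\le j\le1/\alpha}\frac{\alpha L+h}{\alpha(1+j^2)}\ll L+\frac h\alpha.
\]
We use this for $\alpha\le1/\log L$. For larger $\alpha$ we use $R(\alpha)\ll L/(\alpha\log L)$, which follows from Propositions \ref{maxprop} and \ref{countprop} with $v=1$. Lemma \ref{gap} now gives
\[
\log\frac1{|\zeta'(\rho)|}\le O\Big(h\log\frac1\Delta+\frac{L\log\log L}{\log L}\Big)=o(L).
\]
This is the pointwise bound, and summing it over the $O(TL)$ ordinates gives the moment bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} H. M. Bui and A. Florea, \emph{Negative moments of the Riemann zeta-function}, J. Reine Angew. Math. \textbf{806} (2024); arXiv:2302.07226.

\bibitem{BFH} H. M. Bui, A. Florea, and A. Heycock, \emph{Small values of the Riemann zeta-function near the critical line}, preprint (2026), arXiv:2610.27591.

\bibitem{BFM} H. M. Bui, A. Florea, and M. B. Milinovich, \emph{Negative discrete moments of the derivative of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{56} (2024); arXiv:2310.03949.

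\bibitem{CC} E. Carneiro and V. Chandee, \emph{Bounding $\zeta(s)$ in the critical strip}, J. Number Theory \textbf{131} (2011), 363--384.

\bibitem{CM} E. Carneiro and M. B. Milinovich, \emph{On Littlewood's estimate for the modulus of the zeta function on the critical line}, arXiv:2403.17803.

\bibitem{FGH} D. W. Farmer, S. M. Gonek, and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. \textbf{609} (2007), 215--236.

\bibitem{GZ} P. Gao and L. Zhao, \emph{Lower bounds for negative moments of $\zeta'(\rho)$}, Mathematika \textbf{69} (2023); arXiv:2208.06922.

\bibitem{GG} D. A. Goldston and S. M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{39} (2007), 482--486.

\bibitem{gonek} S. M. Gonek, \emph{On negative moments of the Riemann zeta-function}, Mathematika \textbf{36} (1989), 71--88.

\bibitem{HLZ} W. Heap, J. Li, and J. Zhao, \emph{Lower bounds for discrete negative moments of the Riemann zeta function}, Algebra Number Theory \textbf{16} (2022), 1589--1625.

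\bibitem{hejhal} D. A. Hejhal, \emph{On the distribution of $\log|\zeta'(\frac12+it)|$}, in: Number Theory, Trace Formulas and Discrete Groups (Oslo, 1987), Academic Press, 1989, 343--370.

\bibitem{HKO} C. P. Hughes, J. P. Keating, and N. O'Connell, \emph{Random matrix theory and the derivative of the Riemann zeta function}, Proc. R. Soc. Lond. A \textbf{456} (2000), 2611--2627.

\bibitem{kirila} S. Kirila, \emph{An upper bound for discrete moments of the derivative of the Riemann zeta-function}, Mathematika \textbf{66} (2020), 475--497.

\bibitem{MM} H. Maier and H. L. Montgomery, \emph{The sum of the M\"obius function}, Bull. Lond. Math. Soc. \textbf{41} (2009), 213--226.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{sound} K. Soundararajan, \emph{Partial sums of the M\"obius function}, J. Reine Angew. Math. \textbf{631} (2009), 141--152; arXiv:0705.0723.

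\bibitem{titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
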